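\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title[A short proof of the existence of Klyachko models]{A short proof of the existence of Klyachko models for $GL(n,\rr)$ and $GL(n,\cc)$}
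\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short local proof of the theorem of Gourevitch, Offen, Sahi and Sayag that every irreducible unitary representation of $GL(n,\rr)$ or $GL(n,\cc)$ has a Klyachko model. It uses neither derivatives nor Kirillov's conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G_n=GL(n,F)$, where $F$ is $\rr$ or $\cc$, and fix a non-trivial unitary character $\psi$ of $F$. Write $N_r\subset G_r$ for the upper unitriangular group and $Sp(2k)\subset G_{2k}$ for the isometry group of a fixed symplectic form on $F^{2k}$. The choice of this form is immaterial, since all choices are conjugate. For $n=r+2k$, the Klyachko subgroup of $G_n$ and its character are
\begin{gather*}
H_{r,2k}=\left\{\begin{pmatrix}u&x\\0&g\end{pmatrix}: u\in N_r,\ x\in M_{r\times 2k}(F),\ g\in Sp(2k)\right\},\\
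\phi_{r,2k}\begin{pmatrix}u&x\\0&g\end{pmatrix}=\psi(u_{1,2}+\dots+u_{r-1,r}).
\end{gather*}
A \emph{Klyachko form of type $(r,2k)$} on a smooth representation of $G_n$ is a non-zero continuous $(H_{r,2k},\phi_{r,2k})$-equivariant linear form.

These subgroups go back to Klyachko's work over finite fields \cite{Kly}. Over $p$-adic fields their study was begun by Heumos and Rallis \cite{HR}, and Offen and Sayag showed that every irreducible unitary representation has a Klyachko form \cite{OS07,OS08}. The Archimedean case is due to Gourevitch, Offen, Sahi and Sayag \cite{GOSS}. Their theorem is phrased in terms of the $SL(2)$-type $\vv(\pi)$, a partition of $n$ recalled in Section \ref{subsec:class}.

\begin{introthm}\label{thm:main}
Let $\pi$ be an irreducible unitary representation of $G_n$, and suppose that $\vv(\pi)$ has exactly $r$ odd parts. Then $\Hom_{H_{r,n-r}}(\pi^\infty,\phi_{r,n-r})\ne0$.
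\end{introthm}

For $r=0$, the proof in \cite{GOSS} combines periods of residual automorphic forms with a theorem of Carmona and Delorme \cite{CD}. The general case is reduced to this one by means of highest derivatives \cite{Sah}. That reduction depends on Kirillov's conjecture \cite{Sah,Bar} and on the computation of depth sequences in \cite{GS}. Gourevitch, Sahi and Sayag later replaced the automorphic step by a local one \cite{GSS15}, keeping the rest of the argument.

We deduce Theorem \ref{thm:main} from the following hereditary property, in which unitarity plays no role.

\begin{introthm}\label{thm:her}
For $i=1,2$ let $\pi_i$ be an irreducible Casselman--Wallach representation of $G_{n_i}$ with a Klyachko form of type $(r_i,2k_i)$. Then the parabolically induced representation $\pi_1\times\pi_2$ has a Klyachko form of type $(r_1+r_2,2k_1+2k_2)$.
\end{introthm}

The form is an integral over one orbit of the Klyachko subgroup in a Grassmannian. This orbit is usually not open. The main observation is that, inside a Schubert variety, it is the non-vanishing set of a single invariant linear function of the Pl\"ucker coordinates. Convergence for large twists follows at once, and Bernstein's theorem on complex powers of a polynomial gives the continuation.

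Theorem \ref{thm:her} reduces Theorem \ref{thm:main} to a single Speh representation $U(\delta,t)$. For even $t$ the invariant form is given by the Fourier transform of an integer power of the Pfaffian, and the case of odd $t$ follows by Frobenius reciprocity. Apart from generalities, we thus rely on three results: the classification of the unitary dual, the Sahi--Stein realization of Speh representations, and Bernstein's theorem. All three are already needed in the local proof obtained from \cite{GOSS} and \cite{GSS15}.

Several ideas below come from earlier work. The $p$-adic analogue of Theorem \ref{thm:her} was obtained by Mitra, Offen and Sayag through the theory of derivatives \cite[Proposition 13.3]{MOS}. Over $\rr$ and $\cc$, the case $k_1=k_2=0$ is the classical heredity of Whittaker models, and the case $r_1=r_2=0$ belongs to the theory of \cite{BD,CD}. Our use of Bernstein's theorem, including the passage to a principal series, follows \cite{BD} and especially \cite{GSS19}. The latter treats arbitrary orbits for a minimal parabolic subgroup, and certain open orbits for larger ones.

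The use of the Pfaffian and the Fourier transform in the Sahi--Stein realization is due to \cite{GSS15}. There the form is defined as a leading Laurent coefficient, and an analysis of double cosets and their normal spaces shows that it survives on the Speh representation. We construct the form on the Fourier side, which makes that analysis unnecessary. Finally, our treatment of odd $t$ is an elementary substitute for the reduction to the symplectic case in \cite{OS08,GOSS}.

\section{Preliminaries}

\subsection{Smooth representations and induction}

Unless called unitary, representations are Casselman--Wallach representations, that is, smooth admissible Fr\'echet representations of moderate growth and finite length. Moderate growth is measured by $\|g\|$, the Euclidean norm of $(g,g^{-1})$. The symbol $\times$ denotes normalized smooth parabolic induction. We use the following standard facts \cite{Wal}.
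\begin{itemize}
\item Parabolic induction is exact and transitive.
\item Every irreducible representation is a quotient of a principal series.
\item The exterior tensor product $\sigma_1\hot\sigma_2$ of irreducible representations is irreducible.
\end{itemize}
Let $\nu$ be the normalized absolute value of the determinant. Since $\det=1$ on $H_{r,2k}$, twisting a representation by a character does not change its Klyachko forms.

\subsection{The unitary dual and the $SL(2)$-type}\label{subsec:class}

Let $\delta$ be the space of smooth vectors of a square-integrable representation of $G_c$. Thus $c=1$, or $c=2$ and $F=\rr$. For $t\ge1$ let $U(\delta,t)$ be the Langlands quotient of $\nu^{\frac{t-1}2}\delta\times\dots\times\nu^{\frac{1-t}2}\delta$. Equivalently, it is the unique irreducible subrepresentation of
\begin{equation}\label{eq:standard}
\nu^{\frac{1-t}2}\delta\times\nu^{\frac{3-t}2}\delta\times\dots\times\nu^{\frac{t-1}2}\delta .
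\end{equation}
It is a character if $c=1$. By Vogan's classification \cite{Vog}, in the form given by Tadi\'c \cite{Tad}, every irreducible unitary representation $\pi$ of $G_n$ satisfies
\begin{equation}\label{eq:class}
\pi^\infty\simeq\nu^{\alpha_1}U(\delta_1,t_1)\times\dots\times\nu^{\alpha_m}U(\delta_m,t_m)
\end{equation}
for some square-integrable $\delta_i$ of $G_{c_i}$ and some $\alpha_i\in(-\frac12,\frac12)$. The $SL(2)$-type $\vv(\pi)$ is the partition to which the $i$th factor contributes $c_i$ parts equal to $t_i$ \cite{Ven}.

\subsection{The Sahi--Stein realization}

Let $F=\rr$ and let $\mathcal Z$ be the manifold of $2t\times t$ matrices of rank $t$. For an integer $d$ put
\[
I_d=\{f\in C^\infty(\mathcal Z): f(Za)=\sgn(\det a)^{d+1}\abs{\det a}^{-t-d}f(Z)\text{ for all }a\in G_t\},
\]
with $G_{2t}$ acting by $(gf)(Z)=\abs{\det g}^{-(t+d)/2}f(g^{-1}Z)$. The map $x\mapsto\binom{x}{1}$ identifies $M_t(\rr)$ with a dense open chart of the Grassmannian $\mathcal Z/G_t$. Extension by zero then embeds $C_c^\infty(M_t(\rr))$ in $I_d$. Let $\Box=\det(\partial/\partial x_{ij})$.

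\begin{theorem}[\cite{SS}; see {\cite[\S2.2]{GSS15}} for this formulation]\label{thm:SS}
Let $\delta$ be a square-integrable representation of $GL(2,\rr)$. For some $d\ge1$, a twist of $U(\delta,t)$ by a character is isomorphic to the subrepresentation $\Box^dI_{-d}$ of $I_d$.
\end{theorem}

We only need that this subrepresentation contains $\Box^dC_c^\infty(M_t(\rr))$.

\subsection{Complex powers}

\begin{lemma}\label{lem:conv}
Let $Q\ge0$ be a continuous semi-algebraic function on a compact semi-algebraic subset of a Euclidean space. Assume that $X=\{Q>0\}$ is a submanifold, with Riemannian volume $dx$. If $\beta\ge0$ is a locally bounded semi-algebraic function on $X$, then $\int_XQ^s\beta\,dx<\infty$ for all large $s$.
\end{lemma}

\begin{proof}
The supremum of $\beta$ on the compact set $\{Q\ge1/u\}$ is finite and semi-algebraic in $u$. It therefore grows at most polynomially as $u\to\infty$ \cite[\S2.6]{BCR}, so $Q^s\beta$ is bounded for large $s$. A bounded semi-algebraic manifold has finite volume, by the Cauchy--Crofton formula \cite[Chapter 5]{YC}.
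\end{proof}

In the next statement $G_n$ is regarded as a real affine variety.

\begin{theorem}[Bernstein \cite{Ber}; see also {\cite[\S3]{GSS19}}]\label{thm:Ber}
Let $T$ be a holonomic tempered distribution on $G_n$ and let $q\ge0$ be a regular function on $G_n$. Then the family of distributions $q^sT$, defined for $\re s\gg0$, extends meromorphically to $\cc$.
\end{theorem}

We recall the usual criterion for holonomicity. Suppose that $T$ transforms by a character under a real algebraic group whose complexification has finitely many orbits on the complexification of $G_n$. Then $T$ is holonomic, because its characteristic variety lies in the union of the conormal bundles of these orbits.

\section{Speh representations with symplectic models}

Let $t$ be even and let $\Alt_t$ be the space of real alternating $t\times t$ matrices. For $a\in GL(t,\rr)$, the map $y\mapsto aya^\top$ of $\Alt_t$ has determinant $(\det a)^{t-1}$ and multiplies the Pfaffian by $\det a$.

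\begin{lemma}\label{lem:pf}
For every integer $j$ there is a tempered generalized function $\zeta$ on $\Alt_t$ that equals $\Pf^j$ on $\{\Pf\ne0\}$ and satisfies $\zeta(aya^\top)=(\det a)^j\zeta(y)$ for all $a\in GL(t,\rr)$.
\end{lemma}

\begin{proof}
For $\re s\gg0$ the function $\zeta_{t,s}=\Pf^j\abs{\Pf}^s$ transforms by $(\det a)^j\abs{\det a}^s$. It suffices to show that this family of tempered generalized functions has a meromorphic continuation that is regular at $s=0$.

The corresponding assertion holds for $x^b\abs x^s$ on $\rr$, for every integer $b$. It is clear for $b\ge0$. For $b=-1$ the value on a Schwartz function $\Phi$ is $\int_0^\infty x^{s-1}(\Phi(x)-\Phi(-x))\,dx$, which converges for $\re s>-1$. The identity $\frac d{dx}(x^{b+1}\abs x^s)=(b+1+s)x^b\abs x^s$ gives the continuation for all $b$, and the regularity for $b<-1$.

We now use induction on $t$, the case $t=0$ being trivial. Let $SO(t-1)$ act on the last $t-1$ coordinates of $\rr^t$. To a Schwartz function $\Phi$ on $\Alt_t$ attach the Schwartz function
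\[
\Phi^\sharp(x,z)=\int_{SO(t-1)}\int_{\rr^{t-2}}\Phi\left(\kappa\begin{pmatrix}0&x&0\\-x&0&w\\0&-w^\top&z\end{pmatrix}\kappa^\top\right)dw\,d\kappa
\]
on $\rr\times\Alt_{t-2}$. The argument of $\Phi$ has Pfaffian $x\Pf(z)$. Polar coordinates in the first row have Jacobian $\abs x^{t-2}$, which equals $x^{t-2}$ since $t$ is even. Hence, for a constant $C>0$,
\[
\zeta_{t,s}(\Phi)=C\,\big(x^{j+t-2}\abs x^s\otimes\zeta_{t-2,s}\big)(\Phi^\sharp).
\]
Both tensor factors are meromorphic and regular at $s=0$.
\end{proof}

\begin{proposition}\label{prop:even}
Let $\delta$ be a square-integrable representation of $G_c$ and let $t$ be even. Then $U(\delta,t)$ has a Klyachko form of type $(0,ct)$.
\end{proposition}

\begin{proof}
Characters are trivial on the symplectic group, so assume that $c=2$ and $F=\rr$. Take $d$ from Theorem \ref{thm:SS}, and take $\zeta$ from Lemma \ref{lem:pf} with $j=1-d$. Let
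\[
\eta(y)=\widehat\zeta(y)=\int_{\Alt_t}\zeta(z)e^{i\langle z,y\rangle}\,dz,\qquad \langle z,y\rangle=\tfrac12\operatorname{tr}(z^\top y),
\]
be its Fourier transform as a tempered generalized function. A change of variables gives
\begin{equation}\label{eq:eta}
\eta(a^\top ya)=(\det a)^{d-1}\abs{\det a}^{1-t}\eta(y)=\sgn(\det a)^{d+1}\abs{\det a}^{d-t}\eta(y).
\end{equation}

Define $Sp(2t)$ by the matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and consider the $Sp(2t)$-invariant map
\[
\mu:\mathcal Z\to\Alt_t,\qquad \mu(Z)=Z^\top JZ.
\]
Its differential sends $Z'$ to $Z^\top JZ'-(Z^\top JZ')^\top$, and is onto because $Z$ has rank $t$. Thus $\mu^*\eta$ is defined. For $f\in I_d$, the product $f\cdot\mu^*\eta$ transforms under $Z\mapsto Za$ by $\abs{\det a}^{-2t}$, by \eqref{eq:eta}. Such generalized functions are identified, $SL(2t,\rr)$-equivariantly, with generalized densities on the compact manifold $\mathcal Z/G_t$. Therefore
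\[
L(f)=\int_{\mathcal Z/G_t}f\cdot\mu^*\eta
\]
is a continuous $Sp(2t)$-invariant form on $I_d$.

On $C_c^\infty(M_t(\rr))$ the form $L$ is given by the generalized function $\eta(x^\top-x)$. The operator $\Box$ multiplies $e^{i\langle z,x^\top-x\rangle}$ by $\det(-iz)=\pm\Pf(z)^2$, so
\[
\Box^d\big[\eta(x^\top-x)\big]=\pm\,\widehat{\Pf^{2d}\zeta}\,(x^\top-x).
\]
This is non-zero, since $\Pf^{2d}\zeta=\Pf^{d+1}$ on $\{\Pf\neq0\}$. Hence $L$ does not vanish on $\Box^dC_c^\infty(M_t(\rr))$, and Theorem \ref{thm:SS} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:her}}

Put $r=r_1+r_2$, $k=k_1+k_2$, $n=r+2k$, $G=G_n$, $H=H_{r,2k}$ and $\phi=\phi_{r,2k}$.

\subsection{The orbit}

Write $F^n=A\oplus S$, where $A=\langle e_1,\dots,e_r\rangle$ and $S=\langle e_{r+1},\dots,e_n\rangle$. Extend the symplectic form of $S$ to an alternating form $\omega$ on $F^n$ with kernel $A$. The group $H$ preserves $\omega$. Choose an $\omega$-orthogonal decomposition $S=S_1\oplus S_2$ with $\dim S_i=2k_i$, and set
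\[
A_2=\langle e_1,\dots,e_{r_2}\rangle,\qquad A_1=\langle e_{r_2+1},\dots,e_r\rangle,\qquad V_i=A_i\oplus S_i .
\]
Identify $V_i$ with $F^{n_i}$ using the listed basis of $A_i$ and an isometry $S_i\simeq F^{2k_i}$. We realize $I=\pi_1\times\pi_2$ by induction from the stabilizer $P$ of $V_1$. We identify $P\bs G$ with the Grassmannian of $n_1$-dimensional subspaces of $F^n$ by $Pg\mapsto g^{-1}V_1$.

Suppose that $h=\left(\begin{smallmatrix}u&x\\0&g\end{smallmatrix}\right)\in H\cap P$. Then $u$ preserves $A_2$ and $A_1=A\cap V_1$, while $g$ preserves $S_1$ and hence $S_2$. So $h$ acts on $V_1$ and on $F^n/V_1\simeq V_2$ by elements $h_1$ and $h_2$ with
\begin{equation}\label{eq:stab}
h_i\in H_{r_i,2k_i}\qquad\text{and}\qquad\phi(h)=\phi_{r_1,2k_1}(h_1)\,\phi_{r_2,2k_2}(h_2).
\end{equation}
In particular the modular character of $P$ is trivial on $H\cap P$. Each of $H$ and $H\cap P$ is, modulo its unipotent radical, a product of symplectic groups, and so is unimodular. Thus the orbit $X=(H\cap P)\bs H\subset P\bs G$ carries an invariant measure $dh$.

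Consider the alternating $n_1$-form
\[
\Omega=\alpha\wedge\omega^{k_1},\qquad\text{where }\alpha=e_{r_2+1}^*\wedge\dots\wedge e_r^*.
\]
Since $A$ is the kernel of $\omega$, we have
\begin{equation}\label{eq:factor}
\Omega(w'\wedge w'')=\alpha(w')\,\omega^{k_1}(w''),\qquad w'\in\textstyle\bigwedge^{r_1}A,\quad w''\in\bigwedge^{2k_1}F^n .
\end{equation}
Hence there is $v\in\bigwedge^{n_1}V_1$ with $\Omega(v)=1$. As $H$ preserves $A$, $\alpha|_A$ and $\omega$, formula \eqref{eq:factor} also gives $\Omega(hv)=1$ for all $h\in H$. Using the ordinary absolute value and the Euclidean norm, define
\[
q(g)=\abs{\Omega(g^{-1}v)}^2,\qquad D(g)=\|g^{-1}v\|^2,\qquad Q=q/D .
\]
Then $Q$ is a smooth semi-algebraic function on $P\bs G$, and $Q=D^{-1}$ on $H$.

\begin{lemma}\label{lem:orbit}
Let $Y$ be the compact set of all $W\in P\bs G$ with $\dim(W\cap A)\ge r_1$. Then $X=\{W\in Y:Q(W)>0\}$.
\end{lemma}

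\begin{proof}
The inclusion $\subset$ is clear. Conversely, let $W\in Y$ with $Q(W)>0$. Write $W=W'\oplus W''$ with $W'\subset A$ of dimension $r_1$. By \eqref{eq:factor}, $W'$ is a complement of $A_2$ in $A$, and $\omega$ is non-degenerate on $W''$. The first property gives $W'=uA_1$ for some $u\in N_r$. By the second and Witt's theorem, $W''$ projects isomorphically onto $gS_1\subset S$ for some $g\in Sp(2k)$. Thus $W''=\{xz+gz:z\in S_1\}$ for a linear map $x:S\to A$, and $W=\left(\begin{smallmatrix}u&x\\0&g\end{smallmatrix}\right)V_1$.
\end{proof}

In particular the orbit $X$ is locally closed, and so is a submanifold of $P\bs G$.

\subsection{The integral}

For $s\in\cc$, the map $f\mapsto D^{-s}f$ identifies the space $I$ with that of $\abs{\det}^{2s}\pi_1\times\pi_2$. The resulting action on $I$ is
\[
(\rho_s(g)f)(y)=\big(D(y)/D(yg)\big)^sf(yg),
\]
which is entire in $s$. Let $\ell_i$ be the given form on $\pi_i$, and let $\ell=\ell_1\otimes\ell_2$, a continuous form on $\pi_1\hot\pi_2$. Put
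\begin{equation}\label{eq:integral}
\Lambda_s(f)=\int_XQ(h)^s\,\ell(f(h))\,\phi(h)^{-1}\,dh,\qquad f\in I .
\end{equation}
The integrand is well defined on $X$ by \eqref{eq:stab}.

\begin{lemma}\label{lem:int}
For $\re s\gg0$ the integral \eqref{eq:integral} converges absolutely and defines a non-zero continuous form on $I$, which satisfies
\begin{equation}\label{eq:equiv}
\Lambda_s\circ\rho_s(h)=\phi(h)\Lambda_s,\qquad h\in H.
\end{equation}
\end{lemma}

\begin{proof}
Since $I$ has moderate growth, there are a positive integer $N$ and a continuous seminorm $\abs{\,\cdot\,}_I$ with $\abs{\ell(f(h))}\le\|h\|^N\abs f_I$. For a coset $x\in X$ let $m(x)=\inf_{h\in x}\|h\|^N$. This function is semi-algebraic, and it is locally bounded because $H\to X$ has local sections.

Embed $P\bs G$ in a Euclidean space by sending a subspace to its orthogonal projector, and write $dh=\gamma(x)\,dx$ with $dx$ the Riemannian volume of $X$. Up to a constant, $\gamma(Ph)$ is the reciprocal of the Jacobian of $h:X\to X$ at the base point. Thus $\gamma$ is continuous and semi-algebraic. The integral \eqref{eq:integral} is dominated by $\abs f_I\int_XQ^{\re s}m\gamma\,dx$, so convergence and continuity follow from Lemmas \ref{lem:orbit} and \ref{lem:conv}.

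Equation \eqref{eq:equiv} follows from the invariance of $dh$, since $Q=D^{-1}$ on $H$. Finally, choose $f$ with $\ell(f(1))=1$. Near the base point the integrand has positive real part. Multiplying $f$ by a non-negative bump function on $P\bs G$ concentrated at that point, we see that $\Lambda_s\ne0$.
\end{proof}

\subsection{Meromorphic continuation}

We show that $\rho_s$ has a Klyachko form of type $(r,2k)$ for \emph{every} $s\in\cc$. Twisting $\pi_1$ by a power of $\abs{\det}$ only shifts $s$. We may therefore assume that Lemma \ref{lem:int} holds for $\re s\ge0$.

Write each $\pi_i$ as a quotient of a principal series. Then $I$ is a quotient of a representation induced from a character of a Borel subgroup $B\subset P$. Composing this quotient map with the usual averaging over $B$, we get a continuous open surjection
\[
\pr:C_c^\infty(G)\to I,
\]
which extends continuously to Schwartz functions. It commutes with right translations and with multiplication by smooth functions on $P\bs G$. Under left translations by $B$ it transforms by a character. Hence $T=\Lambda_0\circ\pr$ is a tempered distribution that transforms by a character of $B\times H$.

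After complexification, $B\times H$ has finitely many orbits on $G$. Indeed, $H$ contains the unipotent radical of the standard parabolic subgroup of type $(r,2k)$. The Bruhat decomposition thus reduces the claim to the well-known fact that $N_r$ and $Sp(2k)$ have finitely many orbits on the flag varieties of $GL(r)$ and $GL(2k)$. So $T$ is holonomic.

For $\Phi\in C_c^\infty(G)$ and $\varepsilon>0$ we have $\Lambda_0((Q+\varepsilon)^s\pr\Phi)=T((Q+\varepsilon)^s\Phi)$. Take $\re s$ larger than the order of $T$ and let $\varepsilon\to0$. Dominated convergence on the left, and uniform convergence of derivatives up to that order on the right, give
\[
\Lambda_s(\pr\Phi)=T(Q^s\Phi)=(q^sT)(D^{-s}\Phi).
\]
The function $D$ is smooth and positive. By Theorem \ref{thm:Ber}, the right-hand side therefore extends to a meromorphic family of distributions on all of $\cc$. This family vanishes on $\ker(\pr)$ for $\re s\gg0$, hence identically. So it descends to a meromorphic family $\Lambda_s$ of continuous forms on $I$. The family is non-zero by Lemma \ref{lem:int}, and it satisfies \eqref{eq:equiv} by analytic continuation. For any $s_0\in\cc$, its leading Laurent coefficient at $s_0$ is then a Klyachko form of type $(r,2k)$ on $\rho_{s_0}$. \qed

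\section{Proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:odd}
Let $\delta$ be a square-integrable representation of $G_c$ and let $t$ be odd. Then $U(\delta,t)$ has a Klyachko form of type $(c,c(t-1))$.
\end{proposition}

\begin{proof}
For $t=1$ this is the classical fact that $\delta$ has a Whittaker form. It is trivial for $c=1$. For $c=2$, $\delta$ is the quotient of a principal series by a finite-dimensional subrepresentation. The form of type $(2,0)$ given by Theorem \ref{thm:her} vanishes on that subrepresentation, since $N_2$ acts on it unipotently.

Let $t\ge3$, and set $\sigma_1=\nu^{\frac{1-t}2}\delta$ and $\sigma_2=\nu^{\frac12}U(\delta,t-1)$. Then $\sigma_1\times\sigma_2$ is a non-zero subrepresentation of \eqref{eq:standard}, so it contains $U(\delta,t)$. Evaluation at the identity maps $U(\delta,t)$ onto a non-zero $G_c\times G_{c(t-1)}$-stable subspace of $\sigma_1\hot\sigma_2$. By irreducibility this subspace is dense.

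Let $\ell_1$ be a Whittaker form on $\sigma_1$, and let $\ell_2$ be the symplectic form on $\sigma_2$ given by Proposition \ref{prop:even}. By density, $f\mapsto(\ell_1\otimes\ell_2)(f(1))$ is non-zero on $U(\delta,t)$. It has the required equivariance, because
\[
f\begin{pmatrix}u&x\\0&g\end{pmatrix}=(\sigma_1(u)\otimes\sigma_2(g))f(1)\qquad\text{for }\begin{pmatrix}u&x\\0&g\end{pmatrix}\in H_{c,c(t-1)}.\qedhere
\]
\end{proof}

Now let $\pi$ be an irreducible unitary representation of $G_n$, and write $\pi^\infty$ as in \eqref{eq:class}. Put $r_i=c_i$ if $t_i$ is odd and $r_i=0$ otherwise, so that $r=\sum_ir_i$ is the number of odd parts of $\vv(\pi)$. By Propositions \ref{prop:even} and \ref{prop:odd}, the $i$th factor has a Klyachko form of type $(r_i,c_it_i-r_i)$. The partial products in \eqref{eq:class} are irreducible, because $\pi^\infty$ is irreducible and induction is exact. Applying Theorem \ref{thm:her} $m-1$ times, we obtain a Klyachko form of type $(r,n-r)$ on $\pi^\infty$. \qed

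\end{document}
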